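\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\fR{\mathbf{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\bN{\mathbb{N}}
\newcommand\bE{\mathbb{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cI{\mathcal{I}}
\newcommand\cM{\mathcal{M}}
\newcommand\cS{\mathcal{S}}
\newcommand\sA{\mathsf{A}}
\newcommand\sB{\mathsf{B}}
\newcommand\sC{\mathsf{C}}
\newcommand\sQ{\mathsf{Q}}
\newcommand\sS{\mathsf{S}}
\newcommand\Id{\mathrm{Id}}

\begin{document}

\title[Two-weight estimates for degenerate equations]
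{Two-weight second derivative estimates for degenerate parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35K65, 35B65, 35K15, 42B25}
\keywords{Degenerate parabolic equations, maximal regularity, two-weight inequalities, testing conditions}

\begin{abstract}
We consider the equation
$$
u_t=a^{ij}(t)u_{x^ix^j}+f \quad\text{in } (0,T)\times\fR^d,\qquad u(0,\cdot)=u_0,
$$
where $A=(a^{ij})$ is only nonnegative and locally integrable. For $u_0=0$ and all $p,q\in(1,\infty)$ we characterize the pairs of weights $\sigma,\omega\ge0$ for which
$$
\int_0^T\|u_{xx}(t)\|_{L_p}^q\,\omega(t)\,dt\le N\int_0^T\|f(t)\|_{L_p}^q\,\sigma^{1-q}(t)\,dt .
$$
The coefficients enter only through the least eigenvalue $\Lambda(s,t)$ of $\int_s^tA(r)\,dr$. If $p$ lies between $2$ and $q$, and in particular if $p=q$, the criterion is one explicit testing condition on time intervals. This condition is not sufficient for any other $p$, and the natural condition of Muckenhoupt type is sufficient only for $p=q=2$. The estimate of I.~Kim and K.-H.~Kim is the case $\sigma=\omega=\delta$, where $A\ge\delta\,\Id$.

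We also prove that, for $f=0$ and $T<\infty$, the estimate
$$
\int_0^T\|u_{xx}(t)\|_{L_p}^q\,dt\le N\|u_0\|^q_{B^{2-2/(\beta q)}_{p,q}}
$$
holds if and only if $\Lambda(0,t)\ge ct^\beta$ for some $c>0$. This allows $A(t)$ to have rank one for every $t$.
\end{abstract}

\maketitle

\section{Introduction}

Solutions of the Cauchy problem
\begin{equation}\label{eq}
u_t=a^{ij}(t)u_{x^ix^j}+f \quad\text{in } (0,T)\times\fR^d,\qquad u(0,\cdot)=u_0
\end{equation}
need not be smoother than the data when $A(t)=(a^{ij}(t))$ is merely nonnegative. Weights in time can record the smoothing that remains. Suppose that $A$ is bounded and $A(t)\ge\delta(t)\Id$ with $\delta\ge0$. Extending the work of K.-H.~Kim and Lee \cite{KL} on the case where $\delta$ is a power of $t$, I.~Kim and K.-H.~Kim \cite{KK} proved that
\begin{equation}\label{KK1}
\int_0^T\|u_{xx}\|_{L_p}^p\,\delta\,dt\le N(d,p)\Big(\int_0^T\|f\|_{L_p}^p\,\delta^{1-p}\,dt+\|u_0\|^p_{B^{2-2/p}_{p,p}}\Big).
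\end{equation}
For $u_0=0$, I.~Kim \cite{K} generalized this to
\begin{equation}\label{K1}
\int_0^T\|u_{xx}\|_{L_p}^q\,w(\alpha)\,\delta\,dt\le N\int_0^T\|f\|_{L_p}^q\,w(\alpha)\,\delta^{1-q}\,dt,\qquad \alpha(t)=\int_0^t\delta\,ds,
\end{equation}
where $w$ is a Muckenhoupt $A_q$ weight. The recent paper \cite{KK26} proves \eqref{K1} for coefficients that need not be integrable near $0$ or $T$. For autonomous equations, Chill and Kr\'ol \cite{CKr} showed that Sawyer's one-sided weights are admissible. An $L_2$-theory with quasi-decreasing weights is developed in \cite{CK}. These results give sufficient conditions, and \eqref{KK1} and \eqref{K1} say nothing about a force that acts while $A(t)$ is singular.

In this article we fix an arbitrary $A\ge0$ and find all pairs of weights for which
\begin{equation}\label{intro est}
\int_0^T\|u_{xx}\|_{L_p}^q\,\omega\,dt\le N\int_0^T\|f\|_{L_p}^q\,\sigma^{1-q}\,dt\qquad(u_0=0).
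\end{equation}
The answer cannot be expressed through $\delta$ (see Example \ref{ex force}). The relevant quantity is
$$
\Lambda(s,t)=\min_{|\xi|=1}\int_s^ta^{ij}(r)\xi^i\xi^j\,dr\ \ge\ \int_s^t\delta(r)\,dr .
$$
For instance, if $q=p>2$, then \eqref{intro est} holds if and only if
\begin{equation}\label{intro test}
\int_0^T\ \sup_{\substack{a<s<b<c\\ (b,c)\subset J}}\left(\frac{\int_a^b\sigma\,dt\,\int_b^c\omega\,dt}{\Lambda(a,c)^2}\right)^{\frac p{p-2}}\sigma(s)\,ds\le N\int_J\omega\,dt
\end{equation}
for all intervals $J$, where $0/0=0$. If $q=p<2$, the criterion is the dual of \eqref{intro test}. If $q=p=2$, it is the boundedness of the quotient in parentheses. Theorem \ref{main1} gives a criterion for all $p,q\in(1,\infty)$ and determines the best constant up to factors depending only on $d,p,q$. To our knowledge, such a characterization is new even for the heat equation.

The second theorem of \cite{KK} states that, for $f=0$,
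\begin{equation}\label{KK2}
\int_0^T\|u_{xx}\|_{L_p}^p\,dt\le N\|u_0\|^p_{B^{2-2/(\beta p)}_{p,p}}.
\end{equation}
It assumes $|a^{ij}|\le N\delta$, together with conditions which amount to $\int_0^t\delta\,ds\ge ct^\beta$. General measures in time and Besov spaces of variable order were treated in \cite{CKL} under uniform ellipticity. We show that \eqref{KK2} holds exactly when $\Lambda(0,t)\ge ct^\beta$, and we prove the corresponding equivalence for an arbitrary weight. For example, the rank one diffusion in the plane in the direction $(\cos(1/t),\sin(1/t))$ satisfies \eqref{KK2} with $\beta=1$, although $\delta\equiv0$.

The proof of \eqref{KK1} in \cite{KK} splits a heat operator off the equation, which is impossible when $A(t)$ is singular. We instead dominate each Littlewood--Paley piece of $\Delta u$ by a positive operator built from the equation with matrix $2A$. Krylov's random translation \cite{Kr,KP}, which is also used in \cite{KK}, then removes the Gaussian kernels and leaves a family of Hardy operators in time. For other reductions of maximal regularity to scalar operators in time, see \cite{GV}. The condition that governs our family is a one-sided, mixed-norm form of Vuorinen's quadratic Muckenhoupt condition \cite{V}. We pass from it to \eqref{intro test} by duality and Sawyer's argument for maximal operators \cite{S82}. Related dyadic multiplier problems are studied in \cite{HV}.

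Section \ref{sec main} contains the main results, Theorems \ref{main1} and \ref{main2}, with their corollaries and examples. The two theorems are proved in Sections \ref{sec pf1} and \ref{sec pf2}, respectively. We use the following notation.
\begin{itemize}
\item Repeated indices $i,j$ in $a^{ij}$ are summed, $u_{xx}$ is the Hessian in $x$, $L_p=L_p(\fR^d)$, and $p'=p/(p-1)$. Data may be complex-valued.
\item $\cS$ is the Schwartz space and $\hat g(\xi)=\cF g(\xi)=\int e^{-ix\cdot\xi}g(x)\,dx$.
\item A \emph{weight} is a nonnegative function $\mu$ on $(0,T)$ which is integrable on compact subintervals. We write $L_q(\mu)=L_q((0,T),\mu\,dt)$, $\mu(E)=\int_E\mu\,dt$, and $\langle g\rangle^\mu_E=\mu(E)^{-1}\int_Eg\mu\,dt$.
\item $J$ always denotes an open interval with compact closure in $(0,T)$.
\item For an array $(z_{I,k})$ we put $\|z\|_{\ell_p(\ell_2)}=\big(\sum_k(\sum_I|z_{I,k}|^2)^{p/2}\big)^{1/p}$. The outer sum is always over $k$.
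\item From now on, $N$ depends only on $d,p,q$ unless stated otherwise. For $X,Y\in[0,\infty]$, $X\approx Y$ means that $X\le NY$ and $Y\le NX$.
\end{itemize}

\section{Setting and main results}\label{sec main}

Fix $d\in\bN$, $T\in(0,\infty]$ and $p,q\in(1,\infty)$. The following is assumed throughout.

\begin{assumption}\label{as}
The matrices $A(t)$ are real, symmetric and nonnegative, and their entries are integrable on compact subintervals of $(0,T)$. The functions $\sigma$ and $\omega$ are weights.
\end{assumption}

Put $\Gamma(s,t)=\int_s^tA(r)\,dr$, so that $\Lambda(s,t)$ is the least eigenvalue of $\Gamma(s,t)$. The function $\Lambda$ is continuous, vanishes for $s=t$, and does not decrease when $(s,t)$ is enlarged. For a symmetric matrix $\Gamma\ge0$ let
$$
P_\Gamma g=\cF^{-1}\big[e^{-\Gamma\xi\cdot\xi}\,\hat g\big].
$$
This is convolution with the centered Gaussian measure of covariance $2\Gamma$.

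\begin{definition}\label{def sol}
Let $f\in L_1((0,t);L_p)$ for all $t<T$. By the solution of \eqref{eq} we mean
$$
u(t)=P_{\Gamma(0,t)}u_0+\int_0^tP_{\Gamma(s,t)}f(s)\,ds .
$$
A nonzero $u_0\in\cS'$ is allowed only if $A$ is integrable near $0$.
\end{definition}

This is the formula that represents the unique weak solution in \cite[Section 3]{KK} and \cite[Theorem 3.1]{K}. We set $\|u_{xx}(t)\|_{L_p}=\infty$ if $u_{xx}(t)\notin L_p$, and $0\cdot\infty=0$. Let $\sC_{p,q}=\sC_{p,q}(\sigma,\omega)\in[0,\infty]$ be the best constant in
\begin{equation}\label{est}
\Big(\int_0^T\|u_{xx}\|_{L_p}^q\,\omega\,dt\Big)^{1/q}\le \sC_{p,q}\Big(\int_0^T\|f\|_{L_p}^q\,\sigma^{1-q}\,dt\Big)^{1/q},\qquad u_0=0 .
\end{equation}
The integral on the right is finite exactly when $f=\sigma g$ with $g\in L_q(\sigma;L_p)$, and it then equals $\|g\|_{L_q(\sigma;L_p)}^q$.

\begin{remark}\label{trunc}
It suffices to check \eqref{est} when $\|g(t)\|_{L_p}$ is bounded and vanishes outside a compact subinterval of $(0,T)$. Indeed, a general $g$ is approximated by such functions $g1_{E_n}(t)$ with increasing sets $E_n$. The corresponding solutions satisfy $u_n(t)\to u(t)$ in $L_p$. Hence $\|u_{xx}(t)\|_{L_p}\le\liminf_n\|(u_n)_{xx}(t)\|_{L_p}$, and Fatou's lemma applies.
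\end{remark}

For a triple $I=(a,b,c)$ with $0<a<b<c<T$, write $I^-=(a,b)$, $I^+=(b,c)$ and $\Lambda(I)=\Lambda(a,c)$. Let $\cI$ be the set of triples with $\sigma(I^-)>0$ and $\omega(I^+)>0$. For $I\in\cI$ put
$$
\lambda_I=\frac{\sigma(I^-)}{\Lambda(I)},\qquad \kappa_I=\frac{\sqrt{\sigma(I^-)\,\omega(I^+)}}{\Lambda(I)} .
$$

\begin{definition}\label{def const}
If $\Lambda(I)=0$ for some $I\in\cI$, the following three constants are infinite. Otherwise they are defined as follows, with $I$ ranging over $\cI$ and $\sup\emptyset=0$.
\begin{enumerate}[(i)]
\item The \emph{Muckenhoupt constant} is
$$
\sA_q=\sup_I\frac{\sigma(I^-)^{1/q'}\omega(I^+)^{1/q}}{\Lambda(I)} .
$$
\item The \emph{testing constant} $\sS_q=\sS_q(\sigma,\omega)$ equals $\sA_2$ if $q=2$. Otherwise, with $1/\rho=|1/2-1/q|$,
\begin{align*}
\sS_q&=\sup_{J:\,\omega(J)>0}\omega(J)^{-1/\rho}\Big\|\sup_{I:\,I^+\subset J}\kappa_I1_{I^-}\Big\|_{L_\rho(\sigma)}&&\text{if } q>2,\\
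\sS_q&=\sup_{J:\,\sigma(J)>0}\sigma(J)^{-1/\rho}\Big\|\sup_{I:\,I^-\subset J}\kappa_I1_{I^+}\Big\|_{L_\rho(\omega)}&&\text{if } q<2.
\end{align*}
\item The \emph{quadratic constant} $\sQ_{p,q}$ is the best constant in
\begin{equation}\label{Q}
\big\|(\lambda_Iz_{I,k}1_{I^+})\big\|_{L_q(\omega;\ell_p(\ell_2))}\le\sQ_{p,q}\big\|(z_{I,k}1_{I^-})\big\|_{L_q(\sigma;\ell_p(\ell_2))},
\end{equation}
where $z_{I,k}\ge0$ ($I\in\cI$, $k\in\bN$) are numbers, finitely many of them nonzero.
\end{enumerate}
\end{definition}

By monotone convergence, \eqref{Q} extends to countably supported arrays. Condition \eqref{intro test} says that $\sS_p<\infty$. Here is our first result.

\begin{theorem}\label{main1}
Let Assumption \ref{as} hold.
\begin{enumerate}[(i)]
\item For all $p,q\in(1,\infty)$ we have $\sC_{p,q}\approx\sQ_{p,q}$.
\item We always have $\sA_q\le N\sS_q$ and $\sS_q\le N\sC_{p,q}$. If $2\le p\le q$ or $q\le p\le2$, and in particular if $p=q$, then
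$$
\sC_{p,q}\approx\sS_q .
$$
\item For every other pair $(p,q)$ there are bounded $A,\sigma,\omega$ on $(0,2)$ with $\sS_q<\infty=\sC_{p,q}$. For every $(p,q)\ne(2,2)$ there are such $A,\sigma,\omega$ with $\sA_q<\infty=\sC_{p,q}$.
\end{enumerate}
\end{theorem}

The theorem and the next two corollaries are proved in Section \ref{sec pf1}. Outside the range in (ii) we do not reduce \eqref{Q} to a single testing condition. There it is equivalent to a family of testing conditions.

\begin{corollary}\label{cor scalar}
If $p<q$, then
$$
\sC_{p,q}(\sigma,\omega)\approx\sup_v\inf_V\ \sS_p(V^{1-p'}\sigma,\,v\omega).
$$
Here $r=(q/p)'$, $v\ge0$ ranges over the unit ball of $L_r(\omega)$, and $V$ ranges over the functions in the unit ball of $L_r(\sigma)$ that have a positive lower bound on each compact subinterval. If $p>q$, the same holds with $\sS_p(v\sigma,V^{1-p}\omega)$, with $r=(q'/p')'$, and with the two balls interchanged.
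\end{corollary}

The next corollary contains \eqref{K1} and identifies the exact class of weights for it when $A$ is comparable to $\delta\,\Id$. For a positive function $w$ on $\fR$ with $w$ and $w^{1-q'}$ locally integrable, Sawyer's condition $w\in A_q^-$ reads
\begin{equation}\label{Aq-}
[w]_q^-:=\sup_{a<b<c}\frac1{c-a}\Big(\int_a^bw^{1-q'}\,d\tau\Big)^{1/q'}\Big(\int_b^cw\,d\tau\Big)^{1/q}<\infty .
\end{equation}

\begin{corollary}\label{cor one}
Let $A\ge\delta\,\Id\ge0$, and let $\alpha(t)=\int_0^t\delta\,ds$ be finite for $t<T$. If $w\in A_q^-$, then \eqref{K1} holds with $N=N(d,p,q,[w]_q^-)$. Conversely, if $A\le K\delta\,\Id$ for a constant $K$ and \eqref{K1} holds, then the supremum in \eqref{Aq-} over $0<a<b<c<\alpha(T)$ is finite.
\end{corollary}

\begin{remark}
(i) Take $I=(t-h,t,t+h)$ in the definition of $\sA_q$ and let $h\downarrow0$. This shows that $\sigma^{1/q'}\omega^{1/q}\le2\sA_q\lambda_{\min}(A)$ a.e. if $\sA_q<\infty$. Thus, for $\sigma=\delta=\lambda_{\min}(A)$, estimate \eqref{est} holds if and only if $\omega$ is at most a constant multiple of $\delta$.

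(ii) Terms $b^i(t)u_{x^i}+c(t)u$ with integrable coefficients are removed by the substitution $u(t,x)=e^{\chi(t)}\tilde u(t,x+\int_0^tb\,ds)$, where $\chi(t)=\int_0^tc\,ds$. Theorem \ref{main1} then applies with the weights $e^{-q'\chi}\sigma$ and $e^{q\chi}\omega$.
\end{remark}

\begin{example}[A force acting while the matrix is singular]\label{ex force}
Let $d=2$, and let $R(r)$ be the orthogonal projection onto the line spanned by $(\cos(1/r),\sin(1/r))$. Integration by parts gives $|\int_0^t\cos(2/r-2\theta)\,dr|\le t^2$. Hence $\int_0^t\cos^2(1/r-\theta)\,dr\ge(t-t^2)/2$ for every $\theta$. Using monotonicity for $t\ge1/2$, we get
\begin{equation}\label{rot}
\int_0^tR(r)\,dr\ge\frac t8\,\Id,\qquad 0<t\le1 .
\end{equation}
Take $T=2$, $A(t)=R(1-t)$ for $t<1$, and $A(t)=\Id$ for $t\ge1$. Let $\sigma=1$ and $\omega=1_{(1,2)}$. Every $I=(a,b,c)\in\cI$ has $c>1$, so $\Lambda(I)\ge(c-a)/8$. Therefore $\lambda_I1_{I^+}$ is at most $8$ times the Hardy--Littlewood maximal function of $1_{I^-}$, and $\sQ_{p,q}<\infty$ by \eqref{FS} below. Thus
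$$
\int_1^2\|u_{xx}\|_{L_p}^q\,dt\le N\int_0^2\|f\|_{L_p}^q\,dt ,
$$
whereas \eqref{KK1} and \eqref{K1} require $f=0$ on $(0,1)$. Now replace $A$ by $0$ on $(0,1)$. The least eigenvalue of $A(t)$ is unchanged, but the triples $(1/2,1,1+h)$ show that $\sA_q=\infty$, so the estimate fails.
\end{example}

We turn to the initial data. Fix $\Psi$ such that $\hat\Psi\ge0$ is smooth, is supported in $\{1/2\le|\xi|\le2\}$, and satisfies $\sum_{j\in\bZ}\hat\Psi(2^{-j}\xi)=1$ for $\xi\ne0$. Put $\Delta_jg=\cF^{-1}[\hat\Psi(2^{-j}\cdot)\hat g]$, $S_0g=g-\sum_{j\ge1}\Delta_jg$, and
$$
\|g\|_{B^\gamma_{p,q}}=\|S_0g\|_{L_p}+\Big(\sum_{j\ge1}2^{j\gamma q}\|\Delta_jg\|_{L_p}^q\Big)^{1/q}.
$$

\begin{assumption}\label{as2}
The matrix $A$ is integrable near $0$. The function $\varphi$ is continuous and strictly increasing on $[0,\infty)$, $\varphi(0)=0$, and for some $K\ge1$ and $0<\nu_0\le\nu_1$,
$$
K^{-1}y^{\nu_0}\varphi(h)\le\varphi(yh)\le Ky^{\nu_1}\varphi(h),\qquad h>0,\ y\ge1 .
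$$
\end{assumption}

Let $\dot B^\varphi_{p,q}$ be the set of $g\in\cS'$ such that $g=\sum_{j\in\bZ}\Delta_jg$ in $\cS'$ and
$$
\|g\|_{\dot B^\varphi_{p,q}}:=\Big(\sum_{j\in\bZ}\big(4^j\varphi(4^{-j})\|\Delta_jg\|_{L_p}\big)^q\Big)^{1/q}<\infty .
$$
For $\varphi(h)=h^{1-\gamma/2}$ with $\gamma<2$, this is the homogeneous Besov norm of order $\gamma$.

\begin{theorem}\label{main2}
Let Assumptions \ref{as} and \ref{as2} hold, and let $f=0$. The best constant $C\in[0,\infty]$ in
\begin{equation}\label{est2}
\Big(\int_0^T\|u_{xx}\|_{L_p}^q\,\omega\,dt\Big)^{1/q}\le C\|u_0\|_{\dot B^\varphi_{p,q}},\qquad u_0\in\dot B^\varphi_{p,q},
\end{equation}
satisfies $N^{-1}\sB\le C\le N\sB$, where $N=N(d,p,q,K,\nu_0,\nu_1)$ and
$$
\sB=\sup_{0<t<T}\frac{\omega((0,t))^{1/q}}{\varphi(\Lambda(0,t))}\qquad(0/0=0).
$$
\end{theorem}

If $\omega=\delta$ and $\varphi(h)=h^{1/q}$, then $\sB\le1$. Together with Corollary \ref{cor one} for $w=1$, this recovers \eqref{KK1}. For $\omega=1$ we obtain the sharp form of \eqref{KK2}.

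\begin{corollary}\label{cor beta}
Let $T<\infty$, $A\in L_1((0,T))$, $\beta>0$ and $f=0$. There is a constant $C<\infty$ such that
$$
\|u_{xx}\|_{L_q((0,T);L_p)}\le C\|u_0\|_{B^{2-2/(\beta q)}_{p,q}}\quad\text{for all } u_0\in B^{2-2/(\beta q)}_{p,q}
$$
if and only if $\inf_{0<t<T}t^{-\beta}\Lambda(0,t)>0$.
\end{corollary}

Theorem \ref{main2} and Corollary \ref{cor beta} are proved in Section \ref{sec pf2}.

\begin{example}[Rank one coefficients]
Let $T=1$. By \eqref{rot}, the matrix $A=R$ satisfies the condition of Corollary \ref{cor beta} with $\beta=1$, the value for the heat equation.

Next let $a^{ij}(t)=t^{i+j-2}$. Then $\Gamma(0,t)=tD_tHD_t$, where $D_t=\mathrm{diag}(1,t,\dots,t^{d-1})$ and $H=((i+j-1)^{-1})$ is positive definite. So $\Lambda(0,t)\approx t^{2d-1}$, and the estimate holds exactly for $\beta\ge2d-1$.
\end{example}

\section{Proof of Theorem \ref{main1}}\label{sec pf1}

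We use two classical facts. The first is the Littlewood--Paley theorem, combined with the boundedness of the Riesz transforms (see \cite{G}). For $g\in L_p$ and $\psi\in C_c^\infty(\fR^d\setminus\{0\})$,
\begin{equation}\label{LP}
\begin{gathered}
\big\|(\cF^{-1}[\psi(2^{-j}\cdot)\hat g])_{j\in\bZ}\big\|_{L_p(\ell_2)}\le N(d,p,\psi)\|g\|_{L_p},\\
\|g_{xx}\|_{L_p}\le N\big\|(\Delta\Delta_jg)_{j\in\bZ}\big\|_{L_p(\ell_2)} .
\end{gathered}
\end{equation}
The second is the Fefferman--Stein inequality in its lattice form \cite{FS,RdF86}: the Hardy--Littlewood maximal operator, applied to each entry, is bounded on $L_q(\fR;\ell_p(\ell_2))$. For a weight $\mu$ let
$$
M_\mu g(t)=\sup\{\langle|g|\rangle^\mu_J:\ t\in J,\ \mu(J)>0\}.
$$
A primitive of $\mu$ carries $\mu\,dt$ to Lebesgue measure on an interval, maps intervals to intervals, and is injective outside a $\mu$-null set. This change of variable gives
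\begin{equation}\label{FS}
\|(M_\mu g_{j,k})\|_{L_q(\mu;\ell_p(\ell_2))}\le N(p,q)\|(g_{j,k})\|_{L_q(\mu;\ell_p(\ell_2))}.
\end{equation}

The point of the first lemma is that the larger eigenvalues of $\Gamma$ do not affect the constants.

\begin{lemma}\label{kernel}
Let $\Gamma\ge\lambda\,\Id$ with $\lambda\ge0$, and let $g\in L_p$. Then $|P_\Gamma g|\le2^{d/2}P_{2\Gamma}|g|$. If $\lambda>0$ and $m\in\bN$, then
$$
|\Delta^mP_\Gamma g|\le N(d,m)\lambda^{-m}P_{2\Gamma}|g| .
$$
\end{lemma}

\begin{proof}
Let $H_t(y)=(4\pi t)^{-d/2}e^{-|y|^2/(4t)}$. Then $P_{t\Gamma}g(x)=\int g(x-\Gamma^{1/2}y)H_t(y)\,dy$, and the first claim follows from $H_1\le2^{d/2}H_2$. If $\lambda>0$, the kernel of $P_{t\Gamma}$ is $(\det\Gamma)^{-1/2}H_t(\Gamma^{-1/2}x)$. The second claim follows from the chain rule, since $\|\Gamma^{-1/2}\|\le\lambda^{-1/2}$ and $|D^{2m}H_1|\le N(d,m)H_2$.
\end{proof}

Fix $0<T_0<T_1<T$. In the next three lemmas, functions of time are restricted to $(T_0,T_1)$. For $h>0$ define
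$$
K_hg(t)=\frac1h\int_{T_0}^t1_{\{\Lambda(s,t)\le h\}}\,g(s)\sigma(s)\,ds .
$$
The blocks in the following proof are of the kind used for Hardy--Steklov operators in \cite{HS}.

\begin{lemma}\label{cover}
Let $h>0$ and $0\le g\in L_1(\sigma)$. There is a countable family $\cG\subset\cI$ such that the intervals $I^-$, $I\in\cG$, are pairwise disjoint subsets of $(T_0,T_1)$, $\Lambda(I)\le h$ for $I\in\cG$, and
$$
K_hg\le\frac8h\,\sup_{I\in\cG}\,1_{I^+}\int_{I^-}g\sigma\,ds\qquad\omega\text{-a.e.}
$$
\end{lemma}

\begin{proof}
Put $\mu=g\sigma$ and $c(a)=\max\{c\in[a,T_1]:\Lambda(a,c)\le h\}$. Let $t_0=T_0$ and $t_{n+1}=c(t_n)$. By uniform continuity of $\Lambda$, this sequence reaches $T_1$ in finitely many steps. We call the intervals $D=(t_n,t_{n+1})$ blocks.

In each block with $\mu(D)>0$, choose points $\dots<x_2<x_1=y_1<y_2<\cdots$ such that
$$
\mu((t_n,x_i))=\mu((y_i,t_{n+1}))=2^{-i}\mu(D).
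$$
Let $\mathcal W$ consist of the intervals $(x_{i+1},x_i)$ and $(y_i,y_{i+1})$ from all these blocks. They are pairwise disjoint.

Suppose that an initial segment of $D$ has $\mu$-measure $m>0$, and take the least $i\ge1$ with $2^{-i}\mu(D)<m$. Then the segment contains $[x_{i+1},x_i]$, whose measure is $2^{-i-1}\mu(D)\ge m/4$. The same holds for final segments, with $[y_i,y_{i+1}]$.

Now let $t\in(t_n,t_{n+1}]$, and let $s_t$ be the least $s\in[T_0,t]$ with $\Lambda(s,t)\le h$. Then $hK_hg(t)=\mu((s_t,t))$ and $s_t\le t_n$. If $n\ge1$, then $s_t>t_{n-1}$, because $t>c(t_{n-1})$. Thus, up to a point, $(s_t,t)$ is the union of a possibly empty final segment of one block and an initial segment of the next. If $K_hg(t)>0$, there is therefore $(a,b)\in\mathcal W$ with
$$
s_t\le a<b<t,\qquad \mu((a,b))\ge\tfrac18\,\mu((s_t,t)).
$$
Since $\Lambda(a,t)\le h$, we have $b<t\le c(a)$.

Let $\cG$ consist of the triples $(a,b,c(a))$, $(a,b)\in\mathcal W$, that belong to $\cI$. The claimed inequality can fail only at the countably many points $c(a)$ and on those intervals $(b,c(a))$ which are $\omega$-null.
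\end{proof}

\begin{lemma}\label{hardy}
Let $\sQ_{p,q}<\infty$. For any numbers $h_j>0$ and functions $g_j(s,x)$,
$$
\|(K_{h_j}g_j)\|_{L_q(\omega;L_p(\ell_2))}\le N\sQ_{p,q}\|(g_j)\|_{L_q(\sigma;L_p(\ell_2))}.
$$
\end{lemma}

\begin{proof}
We may assume that there are finitely many $j$ and that $g_j\ge0$. Each $K_h$ is continuous from $L_q(\sigma;L_p)$ to $L_q(\omega;L_p)$, since both weights are integrable on $(T_0,T_1)$. By density we may take $g_j=\sum_kg_{j,k}(s)|E_k|^{-1/p}1_{E_k}(x)$, with finitely many disjoint sets $E_k\subset\fR^d$. This replaces $L_p$ by $\ell_p$.

Let $\cG_{j,k}$ be the family given by Lemma \ref{cover} for $h_j$ and $g_{j,k}$. Define $z_{I,k}\ge0$ by
$$
z_{I,k}^2=\sum_{j:\,I\in\cG_{j,k}}\big(\langle g_{j,k}\rangle^\sigma_{I^-}\big)^2 .
$$
For $I\in\cG_{j,k}$ we have $h_j^{-1}\int_{I^-}g_{j,k}\sigma\,ds\le\lambda_I\langle g_{j,k}\rangle^\sigma_{I^-}$. Hence
$$
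\sum_j(K_{h_j}g_{j,k})^2\le64\sum_I\lambda_I^2z_{I,k}^21_{I^+}\qquad\omega\text{-a.e.}
$$
On the other hand, the disjointness of the $I^-$ within each $\cG_{j,k}$ gives
$$
\sum_Iz_{I,k}^21_{I^-}\le\sum_j(M_\sigma g_{j,k})^2 .
$$
The lemma now follows from \eqref{Q} and \eqref{FS}.
\end{proof}

\begin{lemma}\label{suff}
$\sC_{p,q}\le N\sQ_{p,q}$.
\end{lemma}

\begin{proof}
Assume $\sQ_{p,q}<\infty$. By Remark \ref{trunc} and monotone convergence, it suffices to take $f=\sigma g$ vanishing for $t\le T_0$ and to estimate $u_{xx}$ on $(T_0,T_1)$, with a constant independent of $T_0$ and $T_1$.

\textbf{Step 1.} Put $g_j'=4^{-j}\Delta\Delta_jg$, $g_j''=4^j\Delta^{-1}\Delta_jg$ and $G_j=|g_j'|+|g_j''|$. By \eqref{LP},
\begin{equation}\label{Gj}
\|(G_j(s))\|_{L_p(\ell_2)}\le N\|g(s)\|_{L_p}.
\end{equation}
We have $\Delta\Delta_jP_\Gamma g=4^jP_\Gamma g_j'=4^{-j}\Delta^2P_\Gamma g_j''$. So Lemma \ref{kernel} yields
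$$
|\Delta\Delta_jP_{\Gamma(s,t)}g(s)|\le N\min\{4^j,4^{-j}\Lambda(s,t)^{-2}\}\,P_{2\Gamma(s,t)}G_j(s).
$$
Considering the least $n\ge0$ with $\Lambda\le4^{n-j}$, we see that
$$
\min\{4^j,4^{-j}\Lambda^{-2}\}\le16\sum_{n\ge0}4^{-n}\,4^{j-n}1_{\{\Lambda\le4^{n-j}\}} .
$$

\textbf{Step 2.} Let $W$ be a $d$-dimensional Wiener process and $X_t=2\int_{T_0}^tA^{1/2}(r)\,dW_r$. This process has continuous paths, and $X_t-X_s$ is centered Gaussian with covariance $4\Gamma(s,t)$. Thus
$$
P_{2\Gamma(s,t)}G_j(s)(x)=\bE\,G_j(s,x+X_t-X_s).
$$
Set $\tilde G_j(s,x)=G_j(s,x-X_s)$. By Step 1 and Tonelli's theorem,
$$
|\Delta\Delta_ju(t,x)|\le N\sum_{n\ge0}4^{-n}\,\bE\big[(K_{4^{n-j}}\tilde G_j)(t,x+X_t)\big].
$$
The shifts $X_t$ and $X_s$ do not depend on $j$, so they preserve the $L_p(\ell_2)$-norm at each time. By \eqref{LP}, Minkowski's inequality, and Lemma \ref{hardy} applied for each path,
\begin{align*}
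\|u_{xx}\|_{L_q(\omega;L_p)}&\le N\sum_{n\ge0}4^{-n}\,\bE\big\|(K_{4^{n-j}}\tilde G_j)_j\big\|_{L_q(\omega;L_p(\ell_2))}\\
&\le N\sQ_{p,q}\|(G_j)\|_{L_q(\sigma;L_p(\ell_2))}.
\end{align*}
Together with \eqref{Gj}, this proves the lemma.
\end{proof}

\begin{lemma}\label{nec}
$\sQ_{p,q}\le N\sC_{p,q}$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} For $\phi\in\cS$, $\xi\in\fR^d$ and $0<\eta<1$, let $\phi^{\xi,\eta}(x)=e^{i\xi\cdot x}\phi(\eta x)$. Then
\begin{align}
e^{-i\xi\cdot y/\eta}(\Delta P_\Gamma\phi^{\xi,\eta})(y/\eta)
&=-\frac1{(2\pi)^d}\int|\xi+\eta\zeta|^2e^{-\Gamma(\xi+\eta\zeta)\cdot(\xi+\eta\zeta)}\hat\phi(\zeta)e^{i\zeta\cdot y}\,d\zeta\notag\\
&\longrightarrow-|\xi|^2e^{-\Gamma\xi\cdot\xi}\phi(y)\qquad\text{as }\eta\downarrow0 .\label{wave}
\end{align}
The left side is bounded uniformly in $\eta$, $y$ and $\Gamma\ge0$.

\textbf{Step 2.} Assume $\sC_{p,q}<\infty$. Fix $\varepsilon>0$ and a finitely supported array $z_{I,k}\ge0$. Choose $\chi_k\in C_c^\infty(\fR^d)$ with disjoint supports and $\|\chi_k\|_{L_p}=1$, and put $\phi_I=\sum_kz_{I,k}\chi_k$. For $I=(a,b,c)$, let $\xi_I$ be an eigenvector of $\Gamma(a,c)$ for the eigenvalue $\Lambda(I)$, normalized by $|\xi_I|^2=(\Lambda(I)+\varepsilon)^{-1}$. Then
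$$
\Gamma(s,t)\xi_I\cdot\xi_I\le1\qquad\text{for } a\le s\le t\le c .
$$
Let $u_I$ be the solution with zero initial data and force $f_I=\sigma1_{I^-}\phi_I^{\xi_I,\eta}$. Apply \eqref{est} to $\sum_I\pm f_I$, take $q$th powers, and average over all signs. The Khintchine--Kahane inequality
$$
\Big(\bE\Big\|\sum_I\pm v_I\Big\|_{L_p}^q\Big)^{1/q}\approx\|(v_I)\|_{L_p(\ell_2)}
$$
and the substitution $x=y/\eta$ give
$$
\big\|(\Delta u_I(t,y/\eta))_I\big\|_{L_q(\omega;L_p(\ell_2))}\le N\sC_{p,q}\big\|(z_{I,k}1_{I^-})\big\|_{L_q(\sigma;\ell_p(\ell_2))}.
$$
For $t\in I^+$, \eqref{wave} and dominated convergence show that
$$
\lim_{\eta\downarrow0}|\Delta u_I(t,y/\eta)|=|\xi_I|^2|\phi_I(y)|\int_{I^-}e^{-\Gamma(s,t)\xi_I\cdot\xi_I}\sigma(s)\,ds\ge\frac{\sigma(I^-)\,|\phi_I(y)|}{e\,(\Lambda(I)+\varepsilon)} .
$$
By Fatou's lemma, \eqref{Q} holds with the constant $N\sC_{p,q}$ and with $\Lambda(I)+\varepsilon$ in place of $\Lambda(I)$. Let $\varepsilon\downarrow0$. Arrays with one entry show that $\Lambda(I)>0$ on $\cI$, and general arrays give the claim.
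\end{proof}

Lemmas \ref{suff} and \ref{nec} prove part (i) of the theorem. For the other parts we use time reversal. Let $\theta(t)=T-t$ if $T<\infty$, and $\theta(t)=1/t$ if $T=\infty$. The reversed data are
$$
A^*=|\theta'|\,A\circ\theta,\qquad\sigma^*=|\theta'|\,\omega\circ\theta,\qquad\omega^*=|\theta'|\,\sigma\circ\theta ,
$$
and their constants are marked by a star. Reversal interchanges $(\sigma,I^-)$ and $(\omega,I^+)$ in Definition \ref{def const}. In particular $\sA_q=\sA^*_{q'}$ and $\sS_q=\sS^*_{q'}$. The next proof follows \cite[Section 3]{V}.

\begin{lemma}\label{dual}
$\sQ_{p,q}\approx\sQ^*_{p',q'}$.
\end{lemma}

\begin{proof}
Assume $\sQ^*_{p',q'}<\infty$, and fix a finitely supported array $z$. Let $g_{I,k}\ge0$, indexed by the support of $z$, have norm one in $L_{q'}(\omega;\ell_{p'}(\ell_2))$. Put $z^*_{I,k}=\langle g_{I,k}\rangle^\omega_{I^+}$. Then
\begin{align*}
\int\sum_{I,k}\lambda_Iz_{I,k}1_{I^+}g_{I,k}\,\omega\,dt
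&=\int\sum_{I,k}z_{I,k}\,\frac{\omega(I^+)}{\Lambda(I)}z^*_{I,k}1_{I^-}\,\sigma\,dt\\
&\le\sQ^*_{p',q'}\|(z_{I,k}1_{I^-})\|_{L_q(\sigma;\ell_p(\ell_2))}\|(z^*_{I,k}1_{I^+})\|_{L_{q'}(\omega;\ell_{p'}(\ell_2))}.
\end{align*}
Since $z^*_{I,k}1_{I^+}\le M_\omega g_{I,k}$, the last factor is at most $N$ by \eqref{FS}. So $\sQ_{p,q}\le N\sQ^*_{p',q'}$. The converse follows by symmetry.
\end{proof}

\begin{lemma}\label{test}
We have $\sS_q\le N\sQ_{p,q}$. If $2\le p\le q$ or $q\le p\le2$, then also $\sQ_{p,q}\le N\sS_q$.
\end{lemma}

\begin{proof}
We may assume that $\Lambda(I)>0$ on $\cI$. Arrays with one entry show that $\sA_q\le\sQ_{p,q}$. Also,
\begin{equation}\label{id}
\lambda_I^2\,\omega(I^+)=\kappa_I^2\,\sigma(I^-),
\end{equation}
which gives $\sQ_{2,2}\le\sA_2$. This settles the case $q=2$. By Lemma \ref{dual}, it remains to treat $q>2$. Put $r=(q/2)'=\rho/2$ and
$$
m_J=\sup_{I:\,I^+\subset J}\kappa_I^21_{I^-},\qquad\text{so that}\qquad\sS_q^2=\sup_J\omega(J)^{-1/r}\|m_J\|_{L_r(\sigma)}.
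$$

\textbf{Step 1.} We prove that $\sS_q\le N\sQ_{p,q}$. Take finitely many $I\in\cI$ with $I^+\subset J$. Write
$$
m:=\max_I\kappa_I^21_{I^-}=\sum_I\kappa_I^21_{E_I}
$$
with disjoint measurable sets $E_I\subset I^-$. Let $F\ge0$ have norm one in $L_{q/2}(\sigma)$, and put $z_I^2=\sigma(I^-)^{-1}\int_{E_I}F\sigma\,dt$. For every $G\ge0$,
$$
\int\sum_Iz_I^21_{I^-}G\sigma\,dt=\sum_I\langle G\rangle^\sigma_{I^-}\int_{E_I}F\sigma\,dt\le\int F\,M_\sigma G\,\sigma\,dt\le N\|G\|_{L_r(\sigma)} .
$$
Hence $\|\sum_Iz_I^21_{I^-}\|_{L_{q/2}(\sigma)}\le N$. By \eqref{id}, H\"older's inequality, and \eqref{Q} with a single $k$,
$$
\int mF\sigma\,dt=\int_J\sum_I\lambda_I^2z_I^21_{I^+}\,\omega\,dt\le N\omega(J)^{1/r}\sQ_{p,q}^2 .
$$
So $\|m\|_{L_r(\sigma)}\le N\omega(J)^{1/r}\sQ_{p,q}^2$. The intervals $I^-$ are open, so by Lindel\"of's theorem $m_J$ is the supremum over a countable subfamily. Monotone convergence finishes this step.

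\textbf{Step 2.} Assume $\sS_q<\infty$, and fix a finite family $\cG\subset\cI$. We claim that the operator $\cM g=\max_{I\in\cG}\kappa_I^2\langle|g|\rangle^\omega_{I^+}1_{I^-}$ satisfies
\begin{equation}\label{max}
\|(\cM g_k)\|_{L_r(\sigma;\ell_s)}\le N\sS_q^2\|(g_k)\|_{L_r(\omega;\ell_s)},\qquad r\le s\le\infty,
\end{equation}
for finite sequences $(g_k)$.

Consider first a single function $g$. Fix an interval $J_0$ containing all $I^+$, $I\in\cG$. For $n\in\bZ$, let $\Omega_n$ be the union of the intervals $J\subset J_0$ with $\omega(J)>0$ and $\langle|g|\rangle^\omega_J>2^n$. Let $J_{n,i}$ be the components of $\Omega_n$. If $2^n<\langle|g|\rangle^\omega_{I^+}\le2^{n+1}$, then $I^+$ lies in some $J_{n,i}$. Therefore $(\cM g)^r\le\sum_{n,i}2^{(n+1)r}m_{J_{n,i}}^r$, and
$$
\|\cM g\|_{L_r(\sigma)}^r\le\sS_q^{2r}\sum_n2^{(n+1)r}\omega(\Omega_n)\le N\sS_q^{2r}\|M_\omega g\|_{L_r(\omega)}^r\le N\sS_q^{2r}\|g\|_{L_r(\omega)}^r .
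$$
Summing over $k$ gives \eqref{max} for $s=r$. The inequality $\max_k\cM g_k\le\cM(\max_k|g_k|)$ gives it for $s=\infty$.

For intermediate $s$, consider the linear operators
$$
(g_k)\mapsto\Big(\sum_{I\in\cG}\kappa_I^2\langle g_k\rangle^\omega_{I^+}1_{E_{I,k}}\Big)_k ,
$$
where for each $k$ the sets $E_{I,k}\subset I^-$ are disjoint. They are dominated by $(\cM g_k)$, so by complex interpolation they obey the bound in \eqref{max} for all $s\in[r,\infty]$. For given $g_k\ge0$, a suitable choice of the sets produces $(\cM g_k)$. This proves \eqref{max}.

\textbf{Step 3.} Let $2\le p\le q$, so that $s=(p/2)'\in[r,\infty]$. Let $z$ be a finitely supported array, and let $\cG$ be the set of triples that occur in it. The square of the left side of \eqref{Q} is the norm of $(\sum_I\lambda_I^2z_{I,k}^21_{I^+})_k$ in $L_{q/2}(\omega;\ell_{p/2})$. Pair this sequence with $g_k\ge0$ of norm one in $L_r(\omega;\ell_s)$. By \eqref{id}, H\"older's inequality and \eqref{max},
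\begin{align*}
\sum_{I,k}\lambda_I^2z_{I,k}^2\int_{I^+}g_k\omega\,dt&\le\int\sum_k\Big(\sum_Iz_{I,k}^21_{I^-}\Big)\cM g_k\,\sigma\,dt\\
&\le N\sS_q^2\big\|(z_{I,k}1_{I^-})\big\|^2_{L_q(\sigma;\ell_p(\ell_2))}.
\end{align*}
Thus $\sQ_{p,q}\le N\sS_q$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{main1}]
Part (ii) follows from (i) and Lemma \ref{test}, since also $\sA_q\le\sQ_{2,q}\le N\sS_q$.

To prove (iii), let $T=2$, $A=1_{(0,1)}\Id$ and $\omega=1_{(1,2)}$. For a parameter $\gamma\ge0$, put $\sigma=0$ on $[1,2)$ and
$$
\sigma(1-r)=r^{q'-1}\big(\log(e/r)\big)^{-\gamma q'},\qquad0<r<1 .
$$
Every $I=(a,b,c)\in\cI$ has $a<1<c$, $\Lambda(I)=1-a$ and $\sigma(I^-)\le(1-a)^{q'}$. Hence $\sA_q\le1$.

Consider the triples $I_i=(1-2^{-i},1-2^{-i-1},3/2)$ with $n<i\le2n$. They satisfy $\sigma(I_i^-)^{1/q'}/\Lambda(I_i)\ge c_0n^{-\gamma}$, with $c_0>0$ independent of $n$. In \eqref{Q} take first $z_{I_i,k}=\sigma(I_i^-)^{-1/q}1_{\{k=i\}}$, and then $z_{I_i,k}=\sigma(I_i^-)^{-1/q}1_{\{k=1\}}$. The intervals $I_i^-$ are disjoint, so the norm on the right equals $n^{1/q}$ in both cases. Every $I_i^+$ contains $(1,3/2)$, so the left side is at least $2^{-1/q}c_0n^{1/p-\gamma}$ and $2^{-1/q}c_0n^{1/2-\gamma}$, respectively. By (i),
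\begin{equation}\label{fail}
\sC_{p,q}=\infty\qquad\text{if}\quad\gamma<\frac1{\min\{p,2\}}-\frac1q .
\end{equation}

Next let $f$ vanish on $(1,2)$, and put $F(r)=f(1-r)$. For $t\ge1$ we have $u(t)=u(1)=\int_0^1e^{r\Delta}F(r)\,dr$. We claim that
$$
\|\Delta u(1)\|_{L_2}\le\Big(\int_0^1\|F(r)\|_{L_2}^s\,\frac{dr}r\Big)^{1/s},\qquad1\le s\le2 .
$$
By Plancherel's theorem, the case $s=1$ follows from $|\xi|^2e^{-r|\xi|^2}\le1/r$. The case $s=2$ follows from the Cauchy--Schwarz inequality and $\int_0^\infty r|\xi|^4e^{-2r|\xi|^2}dr=1/4$. The other cases follow by interpolation. Note that $\sigma^{1-q}(1-r)=r^{-1}(\log(e/r))^{\gamma q}$. Taking $s=\min\{q,2\}$, and using H\"older's inequality if $q>2$, we obtain
\begin{equation}\label{hold}
\sS_q\le N\sC_{2,q}<\infty\qquad\text{if}\quad\gamma>\max\Big\{\frac12-\frac1q,\,0\Big\}.
\end{equation}

If $p<\min\{2,q\}$, some $\gamma$ satisfies the conditions in both \eqref{fail} and \eqref{hold}, and then $\sS_q<\infty=\sC_{p,q}$. If $\min\{p,2\}<q$, the choice $\gamma=0$ gives $\sA_q<\infty=\sC_{p,q}$. By (i) and Lemma \ref{dual}, time reversal gives the corresponding examples for $p>\max\{2,q\}$ and for $\max\{p,2\}>q$. These cases cover (iii).
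\end{proof}

\begin{proof}[Proof of Corollary \ref{cor scalar}]
We use the factorization argument of Maurey and Rubio de Francia (see \cite{RdF84}). By time reversal we may assume $p<q$. By Theorem \ref{main1}(ii), we may replace $\sS_p(V^{1-p'}\sigma,v\omega)$ by $\sC_{p,p}(V^{1-p'}\sigma,v\omega)$. This is the best constant $C$ in
\begin{equation}\label{vV}
\int_0^T\|u_{xx}\|_{L_p}^p\,v\omega\,dt\le C^p\int_0^T\|g\|_{L_p}^p\,V\sigma\,dt,\qquad f=\sigma g .
\end{equation}
H\"older's inequality on the right and duality on the left give $\sC_{p,q}\le\sup_v\inf_VC$.

Conversely, let $\sC_{p,q}<\infty$ and fix $v$. Take $g_1,\dots,g_n$ as in Remark \ref{trunc}, with solutions $u_1,\dots,u_n$. Apply \eqref{est} to $g=\sum_kg_k(t,x+ky)$ and let $|y|\to\infty$. By dominated convergence,
$$
\Big\|\sum_k\|(u_k)_{xx}\|_{L_p}^p\Big\|_{L_{q/p}(\omega)}\le\sC_{p,q}^p\Big\|\sum_k\|g_k\|_{L_p}^p\Big\|_{L_{q/p}(\sigma)} .
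$$
So the weakly continuous affine function
$$
V\mapsto\sum_k\int_0^T\big(\sC_{p,q}^p\|g_k\|_{L_p}^pV\sigma-\|(u_k)_{xx}\|_{L_p}^pv\omega\big)\,dt
$$
is nonnegative at some point of the weakly compact convex set $\{V\ge0:\|V\|_{L_r(\sigma)}\le1\}$. As the family $(g_k)$ varies, these functions form a convex cone. By the minimax theorem \cite{F}, they are all nonnegative at one point $V_1$.

Let $V_0$ be positive and continuous with $\|V_0\|_{L_r(\sigma)}\le1$. Then $V=(V_0+V_1)/2$ is admissible. By Remark \ref{trunc}, \eqref{vV} holds for this $V$ with $C=2^{1/p}\sC_{p,q}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor one}]
Let $M^-F(\tau)=\sup_{h>0}h^{-1}\int_{\tau-h}^\tau|F|\,ds$. By \cite{S86}, $M^-$ is bounded on $L_2(w)$, and hence on $L_2(w;\ell_2)$, for $w\in A_2^-$. We also use one-sided extrapolation \cite{MOT,MR}: if a family of pairs satisfies $\|F\|_{L_r(w)}\le N([w]_r^-)\|G\|_{L_r(w)}$ for one $r\in(1,\infty)$ and all $w\in A_r^-$, with $N$ nondecreasing, then it does so for every such $r$. Extrapolate from $2$ to $p$, sum the $p$th powers over $k$, and extrapolate from $p$ to $q$. This shows that $M^-$ is bounded on $L_q(\fR,w;\ell_p(\ell_2))$ for $w\in A_q^-$.

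Estimate \eqref{K1} is \eqref{est} with $\omega=w(\alpha)\delta$ and $\sigma=w^{1-q'}(\alpha)\delta$. Given an array $z$, put $F_{I,k}=z_{I,k}w^{1-q'}1_{\alpha(I^-)}$. For $I=(a,b,c)\in\cI$ and $t\in I^+$ we have $\Lambda(I)\ge\alpha(t)-\alpha(a)>0$. Hence $\lambda_Iz_{I,k}\le M^-F_{I,k}(\alpha(t))$. The substitution $\tau=\alpha(t)$ now bounds the left side of \eqref{Q} by
$$
N\|(F_{I,k})\|_{L_q(\fR,w;\ell_p(\ell_2))}=N\|(z_{I,k}1_{I^-})\|_{L_q(\sigma;\ell_p(\ell_2))},
$$
with $N=N(p,q,[w]_q^-)$. So Theorem \ref{main1}(i) gives \eqref{K1}. The converse follows from $\sA_q<\infty$ and $\Lambda(a,c)\le K(\alpha(c)-\alpha(a))$.
\end{proof}

\section{Proof of Theorem \ref{main2}}\label{sec pf2}

In this section $N$ may also depend on $K,\nu_0,\nu_1$. The theorem follows from the next two lemmas.

\begin{lemma}
If $\sB<\infty$, then \eqref{est2} holds with $C=N\sB$.
\end{lemma}

\begin{proof}
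The set $\{t:\Lambda(0,t)\le h\}$ is an initial segment of $(0,T)$. Therefore
\begin{equation}\label{dist}
\omega(\{t:\Lambda(0,t)\le h\})\le\sB^q\varphi(h)^q,\qquad h\ge0 .
\end{equation}
In particular, we may ignore the times at which $\Lambda(0,t)=0$.

Fix an integer $m>\nu_0+\nu_1$. Put $y_j=4^j\Lambda(0,t)$ and $b_j=4^j\varphi(4^{-j})\|\Delta_ju_0\|_{L_p}$. The function $v_j=P_{\Gamma(0,t)}\Delta_ju_0$ has its spectrum in $\{2^{j-1}\le|\xi|\le2^{j+1}\}$. By Bernstein's inequalities and Lemma \ref{kernel},
$$
\|(v_j)_{xx}\|_{L_p}\le N4^j\min\big\{\|v_j\|_{L_p},\,4^{-jm}\|\Delta^mv_j\|_{L_p}\big\}\le N(1+y_j)^{-m}\frac{b_j}{\varphi(4^{-j})}.
$$
Write
$$
(1+y)^{-m}=y^{\nu_0/2}(1+y)^{-\nu_0}\,\Theta(y),\qquad\Theta(y)=y^{-\nu_0/2}(1+y)^{\nu_0-m}.
$$
The $\ell_{q'}$-norm of $(y_j^{\nu_0/2}(1+y_j)^{-\nu_0})_{j\in\bZ}$ is bounded independently of $t$. Summing over $j$ and using H\"older's inequality, we get
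\begin{equation}\label{holder}
\|u_{xx}(t)\|_{L_p}^q\le N\sum_j\Theta(y_j)^q\frac{b_j^q}{\varphi(4^{-j})^q}.
\end{equation}
The function $\Theta$ is decreasing. Split the time interval into the sets $\{4^{n-1}<y_j\le4^n\}$, $n\in\bZ$. By \eqref{dist} and Assumption \ref{as2},
\begin{align*}
\int_0^T\Theta(y_j)^q\omega\,dt&\le\sB^q\sum_{n\in\bZ}\Theta(4^{n-1})^q\varphi(4^{n-j})^q\\
&\le K^q\sB^q\varphi(4^{-j})^q\sum_{n\in\bZ}\Theta(4^{n-1})^q\max\{4^{n\nu_0},4^{n\nu_1}\}^q .
\end{align*}
The last series converges, because $\nu_0>0$ and $m>\nu_0+\nu_1$. Integrating \eqref{holder} proves the lemma.
\end{proof}

\begin{lemma}\label{nec2}
If \eqref{est2} holds with $C<\infty$, then $\sB\le NC$.
\end{lemma}

\begin{proof}
Fix $t_1\in(0,T)$ and $h>\Lambda(0,t_1)$. Let $\xi$ be an eigenvector of $\Gamma(0,t_1)$ for its least eigenvalue, with $|\xi|^2=1/h$. Then $\Gamma(0,t)\xi\cdot\xi\le1$ for all $t\le t_1$.

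Take $\phi\in\cS$ with $\|\phi\|_{L_p}=1$ and $\hat\phi$ compactly supported, and let $u_0=\eta^{d/p}\phi^{\xi,\eta}$. For small $\eta$, the spectrum of $u_0$ lies in $\{\zeta:|\xi|/2\le|\zeta|\le2|\xi|\}$. Hence
$$
\|u_0\|_{\dot B^\varphi_{p,q}}\le Nh^{-1}\varphi(h).
$$
By \eqref{wave} and Fatou's lemma, $\liminf_{\eta\downarrow0}\|\Delta u(t)\|_{L_p}\ge(eh)^{-1}$ for $t\le t_1$. Applying Fatou's lemma again, now in \eqref{est2}, we get $\omega((0,t_1))^{1/q}\le NC\varphi(h)$. Finally let $h\downarrow\Lambda(0,t_1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor beta}]
Take $\omega=1$ and $\varphi(h)=h^{1/(\beta q)}$, and put $\gamma=2-2/(\beta q)$. The condition in the corollary says that $\sB<\infty$.

Suppose that it holds. We have $\|u_0-S_0u_0\|_{\dot B^\varphi_{p,q}}\le N\|u_0\|_{B^\gamma_{p,q}}$, so Theorem \ref{main2} applies to $u_0-S_0u_0$. For the remaining part, $\|(P_{\Gamma(0,t)}S_0u_0)_{xx}\|_{L_p}\le N\|S_0u_0\|_{L_p}$, which suffices because $T<\infty$.

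Conversely, suppose that the estimate holds. For $h\le1$, the functions used in Lemma \ref{nec2} also satisfy $\|u_0\|_{B^\gamma_{p,q}}\le Nh^{-1}\varphi(h)$. That proof therefore gives $t^{1/q}\le NC\Lambda(0,t)^{1/(\beta q)}$ whenever $\Lambda(0,t)<1$. At all other times, $t^{-\beta}\Lambda(0,t)\ge T^{-\beta}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CKr} R.~Chill and S.~Kr\'ol, \emph{Weighted inequalities for singular integral operators on the half-line}, Studia Math. 243 (2018); arXiv:1410.3457.

\bibitem{CK} J.-H.~Choi and I.~Kim, \emph{Well-posedness for Cauchy problems with singular time-measurable pseudo-differential operators in quasi-decreasing weighted $L_2$-spaces}, arXiv:2608.19717.

\bibitem{CKL} J.-H.~Choi, I.~Kim and J.~B.~Lee, \emph{A regularity theory for an initial value problem with a time-measurable pseudo-differential operator in a weighted $L_p$-space}, arXiv:2302.07507.

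\bibitem{F} K.~Fan, \emph{Minimax theorems}, Proc. Nat. Acad. Sci. U.S.A. 39 (1953), 42--47.

\bibitem{FS} C.~Fefferman and E.~M.~Stein, \emph{Some maximal inequalities}, Amer. J. Math. 93 (1971), 107--115.

\bibitem{GV} C.~Gallarati and M.~Veraar, \emph{Maximal regularity for non-autonomous equations with measurable dependence on time}, Potential Anal. 46 (2017), 527--567.

\bibitem{G} L.~Grafakos, \emph{Classical Fourier Analysis}, 3rd ed., Springer, 2014.

\bibitem{HV} T.~S.~H\"anninen and I.~E.~Verbitsky, \emph{On two-weight norm inequalities for positive dyadic operators}, arXiv:1809.10800.

\bibitem{HS} H.~P.~Heinig and G.~Sinnamon, \emph{Mapping properties of integral averaging operators}, Studia Math. 129 (1998), 157--177.

\bibitem{K} I.~Kim, \emph{A weighted $L_q(L_p)$-theory for fully degenerate second-order evolution equations with unbounded time-measurable coefficients}, arXiv:2301.00492.

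\bibitem{KK} I.~Kim and K.-H.~Kim, \emph{On the second order derivative estimates for degenerate parabolic equations}, J. Differential Equations 265 (2018), 5959--5983.

\bibitem{KK26} I.~Kim and K.-H.~Kim, \emph{Well-posedness of second-order evolution equations with non-integrable and degenerate coefficients in weighted $L_p$-spaces}, arXiv:2606.10425.

\bibitem{KL} K.-H.~Kim and K.~Lee, \emph{On the heat diffusion starting with degeneracy}, J. Differential Equations 262 (2017), 2722--2744.

\bibitem{Kr} N.~V.~Krylov, \emph{A parabolic Littlewood--Paley inequality with applications to parabolic equations}, Topol. Methods Nonlinear Anal. 4 (1994), 355--364.

\bibitem{KP} N.~V.~Krylov and E.~Priola, \emph{Poisson stochastic process and basic Schauder and Sobolev estimates in the theory of parabolic equations}, Arch. Ration. Mech. Anal. 225 (2017), 1089--1126.

\bibitem{MR} R.~A.~Mac\'ias and M.~S.~Riveros, \emph{One-sided extrapolation at infinity and singular integrals}, Proc. Roy. Soc. Edinburgh Sect. A 130 (2000), 1081--1102.

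\bibitem{MOT} F.~J.~Mart\'in-Reyes, P.~Ortega Salvador and A.~de la Torre, \emph{Weighted inequalities for one-sided maximal functions}, Trans. Amer. Math. Soc. 319 (1990), 517--534.

\bibitem{RdF84} J.~L.~Rubio de Francia, \emph{Factorization theory and $A_p$ weights}, Amer. J. Math. 106 (1984), 533--547.

\bibitem{RdF86} J.~L.~Rubio de Francia, \emph{Martingale and integral transforms of Banach space valued functions}, in: Probability and Banach Spaces, Lecture Notes in Math. 1221, Springer, 1986, 195--222.

\bibitem{S82} E.~T.~Sawyer, \emph{A characterization of a two-weight norm inequality for maximal operators}, Studia Math. 75 (1982), 1--11.

\bibitem{S86} E.~T.~Sawyer, \emph{Weighted inequalities for the one-sided Hardy--Littlewood maximal functions}, Trans. Amer. Math. Soc. 297 (1986), 53--61.

\bibitem{V} E.~Vuorinen, \emph{Two weight $L^p$-inequalities for dyadic shifts and the dyadic square function}, arXiv:1504.05759.

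\end{thebibliography}

\end{document}
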